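# Rings of Phase Singularities and the Superenergy Law of the Quantum Bouncer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a narrow Gaussian wave packet, truncated to $N$ levels, in the quantum bouncer. Its cusp caustics and its superenergy have been described by a fit and by numerical integration. We derive both as $N\to\infty$. Near every cusp the wave is a Pearcey function with explicit scales and error $O(N^{-1/4})$. That function nevertheless miscounts the nodes: at the first cusp, each simple zero splits into a ring of at least $cN^{1/4}$ phase singularities, around which we find the area of superenergy. After many bounces, the local energy and the Madelung–Bohm velocity obey explicit laws, proved without assuming random phases or rationally independent levels. At every classically accessible height the limiting superenergy fraction is below $(1-\sqrt{5/6})/2\approx4.36\%$, and this bound is sharp.

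## I. Introduction

Sunlight passing through rippled water draws a net of bright lines on the bottom of a pool. These caustics are envelopes of rays, and wave theory replaces their infinite intensity by universal diffraction patterns [2]. At a cusp the pattern is the Pearcey function [3], which has isolated zeros among its bright lobes. Near a zero the phase turns quickly, and the local frequency can exceed every frequency in the spectrum. For a matter wave this is called superenergy [4].

Ćosić and Jordan [1] found both effects in the quantum bouncer. They evolved a Gaussian packet truncated to 400 levels, fitted a Pearcey function to the first cusp, and matched the nodes of the wave with its zeros. They also computed the superenergy fraction of two space-time windows numerically. This leaves open how accurate the Pearcey model is, and how much superenergy survives as the number of levels grows.

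Parts of the caustic picture are known. Loh and Gan [5] gave the classical paths, their focal times and the semiclassical propagator away from caustics. Ivanovici [6] used Airy–Poisson summation to obtain the sharp order of magnitude of the propagator at the refocusing points. Riera-Campeny, Maurer and Romero-Isart [7] derived leading-order Pearcey patterns, without fitted parameters, for the first refocusing in smooth potentials. The leading term of our Theorem 1 is therefore expected. We add an error bound at every cusp and, in Theorem 2, the next term, which changes the nodal structure.

Statistics of superbehavior are known for random waves. Dennis, Hamilton and Courtial [8] treated speckle, and Berry and Shukla [9] found the law of weak values for random states. Our Theorem 3 proves that a law of their form governs the deterministic bouncer, and determines its parameters. The main obstacle is that the Airy zeros are not known to be rationally independent, so we prove that their resonances are rare. The closest work on that step is by Binyamini, Kiro, Kozma and Pila [10], who count algebraic relations among zeros of $J_\kappa$, and by Harrison [11], who counts additive relations among irrational powers. We borrow their point-counting strategy and one lemma of Ref. [10].

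Sections II and III fix the notation. Section IV presents the results on caustics and local energy, Sec. V treats the Madelung–Bohm velocity, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Local Observables and Superphenomena

We use the dimensionless height $\chi$ and time $\tau$ of Ref. [1]. The Hamiltonian is $H=-\partial_\chi^2+\chi$ on $\chi>0$, with a Dirichlet wall at $\chi=0$. The local energy and the Madelung–Bohm velocity of a wave $\Psi$ are

$$\tilde E=\frac{H\Psi}{\Psi},\qquad v=2\,\mathrm{Im}\frac{\partial_\chi\Psi}{\Psi}.\tag{1}$$

Let $\Psi$ contain only the levels $\varepsilon_1<\dots<\varepsilon_N$, and write $\Lambda=\varepsilon_N$. We say that $\Psi$ has superenergy wherever $\mathrm{Re}\,\tilde E>\Lambda$. Fractions of space-time always refer to the area $d\chi\,d\tau$.

## III. Quantum Bouncer

Write $\mathrm{Ai}(-E)=M\sin\theta$ and $\mathrm{Bi}(-E)=M\cos\theta$, with $M>0$ and $\theta\to0$ as $E\to-\infty$. Put $\nu=\theta/\pi$. Then [12]

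$$\nu'=\frac1{\pi^2M^2},\qquad M^2=\pi^{-3/2}\int_0^\infty e^{-Es-s^3/12}\frac{ds}{\sqrt s},\tag{2}$$

and as $E\to+\infty$,

$$\theta=\tfrac23E^{3/2}+\tfrac\pi4+O(E^{-3/2}),\qquad M^2=\frac{1+O(E^{-3})}{\pi\sqrt E}.\tag{3}$$

These expansions may be differentiated. The levels satisfy $\nu(\varepsilon_n)=n$ and $\nu'(\varepsilon_n)=\mathrm{Ai}'(-\varepsilon_n)^2$.

Up to a constant factor, the state studied in Ref. [1], for a packet with center $\chi_0$ and width $\sigma$, is

$$\Psi=\sum_{n=1}^Nb_ne^{-i\varepsilon_n\tau},\qquad b_n=e^{-\sigma^2\varepsilon_n}\frac{\mathrm{Ai}(h-\varepsilon_n)\,\mathrm{Ai}(\chi-\varepsilon_n)}{\nu'(\varepsilon_n)},\tag{4}$$

where $h=\chi_0+\sigma^4$. We let $N\to\infty$ with

$$a=h/\Lambda\in(0,1),\qquad\beta=\sigma^2\Lambda>0$$

fixed. This is the classical limit at a fixed spread of initial velocities. The example of Ref. [1] has $a\approx0.098$ and $\beta\approx3.4$. The large parameter is $\lambda=\Lambda^{3/2}\sim3\pi N/2$, and the classical variables are

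$$x=\chi/\Lambda,\qquad t=\tau/\sqrt\Lambda,\qquad u=E/\Lambda.$$

A classical path from $a$ to $x$, with energy $u\ge u_*=\max(a,x)$ and $r$ bounces, takes the time

$$T(u)=2r\sqrt u+p_0-p,\qquad p_0=s_0\sqrt{u-a},\quad p=s_1\sqrt{u-x}.\tag{5}$$

Here $s_0,s_1=\pm1$ are the signs of the initial and final momenta. Caustics occur where $T'(u)=0$. Their cusps lie at $\chi=h$ and $\tau=\tau_r=2r\sqrt h$, for $r=1,2,\dots$ [1,5].

## IV. Quantum Caustics

### A. The pattern at a cusp

Let $\mathrm P(X,Y)=\int e^{i(z^4+Xz^2+Yz)}dz$ be the Pearcey function. Near the $r$th cusp define

$$\omega=\Big(\frac{2\sqrt h}{r}\Big)^{1/4},\qquad X=\omega^2(\tau_r-\tau)+\frac{\chi-h}{\omega^2},\qquad Y=\omega(\chi-h),$$

and put $K=\omega e^{-\sigma^2h}/2\pi$.

**Theorem 1.** *Fix $r\ge1$. There is a real phase $\Theta(\chi,\tau)$ such that, uniformly for bounded $(X,Y)$,*

$$\Psi=Ke^{i\Theta}\big[\mathrm P(X,Y)+O(N^{-1/4})\big],\qquad(H-h)\Psi=K\Lambda\,O(N^{-1/4}).\tag{6}$$

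The proof is in Appendix B. It follows that $\tilde E/\Lambda\to a$ wherever $\mathrm P\ne0$. Near a cusp, both the nodes and the superenergy are confined to the set $|\mathrm P|=O(N^{-1/4})$.

For $h=15$ and $r=1$, the time and height scales are $\omega^{-2}=0.359$ and $\omega^{-1}=0.599$. The fitted values in Ref. [1] are $0.224$ and $0.509$. Our scales map the Pearcey zero $(-4.378,-0.527)$ to $(\tau,\chi)=(9.28,14.68)$, and the fitted scales map it to $(8.73,14.73)$. The node reported in Ref. [1] is at $(9.33,14.80)$.

### B. Rings of phase singularities

If $a<1/2$, one further path reaches the first cusp. It is thrown upward with energy $2h$ and has not yet bounced. Its wave is weak, but it oscillates rapidly on the Pearcey scale. These two properties are measured by

$$\rho=\sqrt\pi\,\omega^{-3}e^{-\sigma^2h}\asymp N^{-1/4},\qquad q=\rho h\omega^{-2}\asymp N^{1/4}.$$

Call a zero of $\mathrm P$ simple if $J=\mathrm{Im}(\overline{\mathrm P_X}\,\mathrm P_Y)\ne0$ there. Infinitely many zeros are simple. This is seen from the stationary-phase form

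$$\mathrm P\approx\sqrt{\pi/|X|}\,\Big[e^{-i\pi/4}+\sqrt2\,e^{i\pi/4-iX^2/4}\cos\big(Y\sqrt{|X|/2}\big)\Big],$$

valid as $X\to-\infty$ with $Y\sqrt{|X|}$ bounded.

**Theorem 2.** *Let $r=1$ and $a<1/2$. Let $\mathcal B$ be a small fixed disc in the $(X,Y)$ plane around a simple zero of $\mathrm P$.*

*(i) All nodes of $\Psi$ in $\mathcal B$ lie on the ring $|\mathrm P|=\rho\,[1+O(\rho)]$. Their total winding number is $\pm1$, and their number is at least*

$$\Big(\frac2\pi-o(1)\Big)\Big|\frac{\mathrm P_Y}{J}\Big|\,q.\tag{7}$$

*(ii) The part of $\mathcal B$ with superenergy has area*

$$(1+o(1))\,\frac{\pi\rho^2}{4|J|}\Big(\frac h{\Lambda-h}\Big)^2.\tag{8}$$

The proof is in Appendix C, which also shows that the error in Theorem 1 cannot be improved in general.

Reference [1] observed that the extra wave displaces the Pearcey singularities without creating new ones. In that example $q\approx1.5$, which is too small for a ring to be expected. Theorem 2 shows that the one-to-one correspondence between nodes and Pearcey zeros fails in the classical limit.

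### C. Local energy after many bounces

For $0<x<1$ and $x\ne a$, let $\langle\cdot\rangle$ denote the normalized average over $u_*<u<1$ with weight

$$g_x(u)=\frac{e^{-2\beta u}}{\sqrt{u(u-a)(u-x)}}.\tag{9}$$

Put $\mu=\langle u\rangle$ and $\Delta^2=\langle u^2\rangle-\mu^2$. Let $G_1,G_2,G_3$ be independent standard complex Gaussian variables.

**Theorem 3.** *Choose $(x,t)$ uniformly in $I\times[0,L]$, where $I\subset(0,1)$ is an interval. As $N\to\infty$ and $L\to\infty$, in either order,*

$$\Big(\frac{\tilde E}\Lambda,\ \frac v{2\sqrt\Lambda}\Big)\longrightarrow\Big(\mu+\Delta\frac{G_2}{G_1},\ \sqrt{\mu-x}\;\mathrm{Im}\frac{G_3}{G_1}\Big)\tag{10}$$

*in distribution, with $x$ uniform in $I$ and independent of the $G_j$. If $L\to\infty$ first, the statement holds at each fixed $x\ne a$.*

The inner limit is understood as a limit superior of the distance between the two distributions. Taking $N\to\infty$ first describes a large but fixed number of bounces. Taking $L\to\infty$ first describes the infinite-time average, including all revivals. The proof is in Appendices D and E.

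The ratio $W=G_2/G_1$ has density $\pi^{-1}(1+|W|^2)^{-2}$. Integrating over its imaginary part gives

$$\Pr(\mathrm{Re}\,W>y)=\tfrac12\Big(1-\frac y{\sqrt{1+y^2}}\Big).\tag{11}$$

The limiting fractions of time with $\mathrm{Re}\,\tilde E>\Lambda$ and with $\mathrm{Re}\,\tilde E<0$ are therefore

$$F_+(x)=\frac12\left[1-\frac{\langle1-u\rangle}{\langle(1-u)^2\rangle^{1/2}}\right],\qquad F_-(x)=\frac12\left[1-\frac{\langle u\rangle}{\langle u^2\rangle^{1/2}}\right].\tag{12}$$

The fraction with $|\mathrm{Im}\,\tilde E|>\Lambda$ is $1-(1+\Delta^2)^{-1/2}$. The fractions for a window are the averages of these functions over $I$.

**Corollary.** *For all $a$, $\beta$ and $x\ne a$,*

$$0<F_+(x)<\tfrac12\big(1-\sqrt{5/6}\big)\approx0.0436.\tag{13}$$

*The upper bound is approached as $x\to1$, and the lower bound as $x\to a$.*

*Proof.* Positivity follows from $\Delta>0$. The variable $y=(u-u_*)/(1-u_*)$ has a density equal to $y^{-1/2}$ times a strictly decreasing function on $(0,1)$. Its law is thus a mixture, over $c\in(0,1]$, of the densities $1/(2\sqrt{cy})$ on $(0,c)$. The mean $\bar c$ of $c$ is less than 1. Since $c^2\le c$,

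$$\langle1-y\rangle=1-\frac{\bar c}3,\qquad\langle(1-y)^2\rangle=1-\frac{2\bar c}3+\frac{\overline{c^2}}5\le1-\frac{7\bar c}{15}.$$

Hence

$$\langle1-y\rangle^2-\tfrac56\langle(1-y)^2\rangle\ge\tfrac1{18}(1-\bar c)(3-2\bar c)>0.$$

Because $1-u$ is proportional to $1-y$, this gives Eq. (13). As $x\to1$, the decreasing factor tends to a constant, so $c\to1$. As $x\to a$, the mass of $g_x$ diverges at $u=a$, so $\Delta\to0$ and $\mu\to a$. ∎

Superenergy thus occupies a positive fraction of space-time even in the classical limit. The fraction is not monotonic in the potential, since it falls to zero at the launch height. By Eqs. (11) and (13), the limiting fraction with $|\mathrm{Re}\,\tilde E|>\Lambda$ is below $0.088$. The value $0.251$ in Ref. [1] refers to a short window that extends above $\chi=\Lambda$, and so large a fraction cannot persist below that height.

## V. Madelung–Bohm Velocity and Superbehavior

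A classical particle with energy at most $\Lambda$ has speed at most $2\sqrt{\Lambda-\chi}$. The probability fluid is not subject to this limit. By Eqs. (10) and (11), its velocity exceeds the classical maximum in magnitude during the fraction of time

$$F_v(x)=1-\sqrt{\frac{1-x}{1+\mu-2x}}.\tag{14}$$

As $x\to1$ we have $\mu-x\sim(1-x)/3$. Therefore $F_v\to1-\sqrt3/2\approx13.4\%$, independently of $a$ and $\beta$.

## VI. Conclusions

The Pearcey function describes every cusp of the bouncer with no adjustable parameter. Its zeros, however, can stand for whole rings of nodes. After many bounces the wave has Gaussian statistics, and the superenergy fraction is the explicit function (12), with the sharp bound (13).

These results are asymptotic, and they do not reproduce the finite-$N$ fractions of Ref. [1]. We have not treated heights above $\Lambda$ or joint limits in which $L$ grows as a power of $N$. For the number of nodes in a ring we have proved only a lower bound.

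## Appendix A: Sum over classical paths

Poisson summation in the variable $\nu$ gives the Airy–Poisson formula [6]. For smooth, compactly supported $F$,

$$\sum_n\frac{F(\varepsilon_n)}{\nu'(\varepsilon_n)}=\sum_{r\in\mathbb Z}\int F(E)\,e^{2ir\theta(E)}dE.\tag{A1}$$

Let $\Psi[w]$ be the sum (4) with an extra factor $w(\varepsilon_n/\Lambda)$. Suppose that $w$ is smooth with compact support in $(u_*,1)$, and that $T'\ne0$ for all paths with energy in this support.

Apply Eq. (A1) and write each Airy function as $M\sin\theta$. Each $r$ then gives four integrals, with leading phases

$$\lambda S=\lambda\big[\tfrac43ru^{3/2}+\tfrac23(p_0^3-p^3)-ut\big],\qquad\partial_uS=T(u)-t.$$

For large $|r|$, integration by parts gives summable, negligible terms. Stationary phase [13] in the remaining integrals gives

$$\Psi[w]=\Lambda^{-1/4}\Big[\sum_jw(u_j)A_je^{i(\lambda S_j+\phi_j)}+O(\lambda^{-1})\Big],\qquad A_j=\frac{e^{-\beta u_j}}{\sqrt{8\pi|p_0\,p\,T'|}}.\tag{A2}$$

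The sum runs over the classical paths, and the $\phi_j$ are constants. The actions satisfy $\partial_tS_j=-u_j$ and $\partial_xS_j=p_j$. Applying $H/\Lambda$ or $\Lambda^{-1/2}\partial_\chi$ multiplies the $j$th term by $u_j$ or $ip_j$.

## Appendix B: Asymptotics at a cusp

**Other paths.** At $(x,t)=(a,2r\sqrt a)$, consider a path with $u>a$ and $r'$ bounces. Negative $r'$ give $T<0$.

- If $p=p_0$, then $T=2r'\sqrt u$, so $r'\ge1$ and $T'\ne0$.
- If $p=-p_0$, then $T=2r'\sqrt u+2p_0$. The condition $T'=0$ forces $p_0=-\sqrt u/r'$ and $T=2\sqrt{a(r'^2-1)}$. This never equals $2r\sqrt a$.

All these paths therefore have $T'\neq0$. For $r=1$ the same formulas leave only the direct path, with $r'=0$ and $u=2a$.

**Energies away from $a$.** Take a small $\delta$ and a smooth partition $1=w_-+w_0+w_1+w_2$. The four parts are supported in $u<a-\delta/2$, $|u-a|<\delta$, $a+\delta/2<u<1-\delta/2$ and $u>1-\delta$.

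The part $\Psi[w_-]$ is exponentially small. By Eq. (A2), $\Psi[w_1]=O(\Lambda^{-1/4})$.

The part $\Psi[w_2]$ contains the sharp cutoff. It consists of four sums over $n$, whose amplitudes have size and total variation $O(\Lambda^{-1})$. Their phases $2\pi f(n)$ satisfy

$$f'=\frac{p_0-p-t}{2\sqrt u}+o(1),\qquad f''=O(1/N).$$

The leading term of $f'$ is an integer exactly at a classical path. If a given sum has no path at $u=1$, summation by parts bounds it by $O(\Lambda^{-1})$. Otherwise $T'\ne0$ gives $|f''|\asymp1/N$. Van der Corput's second-derivative test [14] then gives $O(\Lambda^{-1}N^{1/2})=O(\Lambda^{-1/4})$.

Since $K\asymp\Lambda^{1/8}$, these three parts contribute $K\,O(\lambda^{-1/4})$.

**Energies near $a$.** In $\Psi[w_0]$, represent both Airy functions by

$$\mathrm{Ai}(\Lambda y)=\frac{\sqrt\Lambda}{2\pi}\int e^{i\lambda(s^3/3+sy)}ds.$$

Here $|y|\le2\delta$, so a smooth cutoff to $|s|\le3\sqrt\delta$ costs $O(\lambda^{-\infty})$. Call the two integration variables $\xi\pm\eta$, and apply Eq. (A1). In the term $r'$ the phase has $u$-derivative $2r'\sqrt u-t-2\xi$, to leading order. For small $\delta$, the terms $r'\ne r$ therefore sum to $O(\lambda^{-\infty})$.

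The term $r'=r$ has prefactor $i^r\Lambda^2/2\pi^2$ and phase $\lambda\Phi$, where

$$\Phi=\tfrac43ru^{3/2}-ut+\tfrac23\xi^3+2\xi\eta^2+\xi(x+a-2u)+\eta(x-a).$$

At the cusp, the Hessian in $(u,\xi)$ has determinant $-4$ and signature zero. Put $x'=x-a$, $t'=t-2r\sqrt a$ and $t''=t'-rx'/(2\sqrt a)$. The unique nearby critical point satisfies

$$u-a=\tfrac12x'+\eta^2+\xi^2,\qquad2\xi=2r\sqrt u-t=\frac r{\sqrt a}\eta^2-t''+O(\eta^4+x'^2+t'^2).\tag{B1}$$

Stationary phase with parameters [13, Theorem 7.7.6] gives

$$\Psi[w_0]=\frac{i^r\sqrt\Lambda}{2\pi}\Big[\int e^{i\lambda[\eta x'+\Gamma(\eta^2)]}A(\eta)\,d\eta+O(\lambda^{-1})\Big].$$

The amplitude $A$ is smooth, even and compactly supported, with $A=e^{-\beta a}+O(\eta^2+|x'|+|t'|)$. The function $\Gamma$ also depends smoothly on $(x',t')$, and $d\Gamma/d(\eta^2)=2\xi$. By Eq. (B1),

$$\Gamma(\eta^2)-\Gamma(0)=\Gamma_0(\eta^2)-t''\eta^2+O\big(\eta^4(|x'|+|t'|)+\eta^2(x'^2+t'^2)\big),$$

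where $\Gamma_0=\frac r{2\sqrt a}\eta^4[1+O(\eta^2)]$ is the value of the left side at $x'=t'=0$.

Substitute $z=\mathrm{sgn}(\eta)(\lambda\Gamma_0)^{1/4}$. For bounded $(X,Y)$ we have $x'=O(\lambda^{-3/4})$ and $t'=O(\lambda^{-1/2})$. The phase becomes

$$\lambda\Gamma(0)+z^4+Xz^2+Yz+R(z),\qquad R^{(j)}=O\big(\lambda^{-1/2}(1+|z|)^{4-j}\big)\quad(j\le3).$$

The support lies in $|z|\le C\lambda^{1/4}$, where $R'=O(1+|z|)$. Combine $e^{iR}$, the normalized amplitude and the normalized Jacobian into a factor $1+B(z)$, with $B=-1$ outside the support. Then

$$B^{(j)}=O\big(\lambda^{-1/2}(1+|z|)^{4+j}\big)\quad(j\le3).$$

For large $|z|$, each integration by parts against $e^{i(z^4+Xz^2+Yz)}$ gains a factor $|z|^{-2}$. Three of them show that $B$ contributes $O(\lambda^{-1/2})$. With $\Theta=\lambda\Gamma(0)+r\pi/2$, we obtain

$$\Psi[w_0]=Ke^{i\Theta}\big[\mathrm P+O(\lambda^{-1/2})\big],\qquad(H-h)\Psi[w_0]=K\Lambda\,O(\lambda^{-1/2}).\tag{B2}$$

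The second estimate follows in the same way. The operator $(H-h)/\Lambda$ inserts the factor $u-a$, which is $O(\lambda^{-1/2}(1+z^2))$ by Eq. (B1). In the other three parts this factor is bounded. This proves Theorem 1.

## Appendix C: Splitting of a Pearcey zero

Let $r=1$ and $a<1/2$. No path has $u=1$, so $\Psi[w_2]=O(\Lambda^{-1})$. Choose $\delta$ so that $w_1=1$ near $2a$.

The direct path has $|p_0\,p\,T'|=t/2$. By Eq. (A2), its wave has modulus $(4\pi\tau)^{-1/2}e^{-\beta u}=K\rho\,[1+O(\lambda^{-1/2})]$. Together with Eq. (B2), this gives

$$\frac\Psi{Ke^{i\Theta}}=\mathrm P+\rho e^{i\gamma}+O(\rho^2),\qquad\frac{(H-h)\Psi}{hKe^{i\Theta}}=\rho e^{i\gamma}+O(\rho^2),\tag{C1}$$

where $\gamma$ is the phase of the direct wave minus $\Theta$.

The direct wave has frequency $2h[1+o(1)]$. By Eq. (B1), $\Theta$ has frequency $h[1+o(1)]$. Both have wavenumber $O(\sqrt\Lambda)$. Hence

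$$\partial_X\gamma=h\omega^{-2}[1+o(1)],\qquad\partial_Y\gamma=O(\lambda^{1/4}).$$

Equation (C1) places all nodes in $\mathcal B$ on the stated ring. On the boundary of $\mathcal B$ the term $\mathrm P$ dominates, so the total winding number is $\pm1$.

Measure the displacement from the Pearcey zero as $\rho(X_1,Y_1)$, and put $\zeta=\mathrm P_XX_1+\mathrm P_YY_1$. For bounded $(X_1,Y_1)$,

$$\frac\Psi{\rho Ke^{i\Theta}}=\zeta+e^{i\gamma}+O(\rho),\qquad\partial_{X_1}\gamma=q[1+o(1)],\qquad\partial_{Y_1}\gamma=O(1).$$

We may thus use $(\gamma,Y_1)$ as coordinates. Over any bounded range of them, $X_1$ equals a constant $c$ up to $O(\rho)$.

The line $c\,\mathrm P_X+\mathbb R\,\mathrm P_Y$ lies at distance $|cJ/\mathrm P_Y|$ from the origin. Suppose this distance is at most $1-\epsilon$, for a fixed $\epsilon>0$. The line then crosses the unit circle transversally at two points. Consequently $c\,\mathrm P_X+Y_1\mathrm P_Y+e^{i\gamma}$ has two nondegenerate zeros per period of $\gamma$.

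Each zero has local degree $\pm1$, so it survives the $O(\rho)$ error. The resulting nodes form two sequences, each with spacing $2\pi+o(1)$ in $\gamma$. The allowed range of $c$ contains $(1-\epsilon+o(1))\,q|\mathrm P_Y/J|/\pi$ periods. Letting $\epsilon\to0$ proves Eq. (7).

For the area, Eq. (C1) gives

$$\frac{\tilde E}h-1=\frac{e^{i\gamma}+O(\rho)}{\mathrm P/\rho+e^{i\gamma}+O(\rho)}.$$

Superenergy requires the real part to exceed $b=(\Lambda-h)/h$, and this confines $\mathrm P/\rho$ to a bounded set. On that set $\gamma$ becomes equidistributed modulo $2\pi$, independently of $\zeta$, because $q\to\infty$.

For each $\gamma$, the condition $\mathrm{Re}\,(1+\zeta e^{-i\gamma})^{-1}>b$ defines a disc of radius $1/(2b)$ in the $\zeta$ plane. Since $dX\,dY=\rho^2d^2\zeta/|J|$, Eq. (8) follows.

## Appendix D: Resonances among the Airy zeros

Fix signs $\kappa_1,\dots,\kappa_m=\pm1$. Call a tuple $(n_1,\dots,n_m)$ *paired* if it splits into pairs with equal indices and opposite signs.

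**Lemma.** *For every $\epsilon>0$, the equation $\sum_j\kappa_j\varepsilon_{n_j}=0$ has $O(N^{m/2-1/3+\epsilon})$ unpaired solutions with $1\le n_j\le N$.*

Let $Z=\nu^{-1}$. This function is analytic on $(0,\infty)$, and $\varepsilon_n=Z(n)$.

**1. Results used.** By Lemma 2.1 of Ref. [10], the real and imaginary parts of $\sqrt s\,e^{-is}H^{(1)}_{1/3}(s)$, for $s>0$, are definable in the o-minimal structure $\mathbb R_{\mathcal G,\exp}$ [15]. The function $\mathrm{Bi}(-E)+i\,\mathrm{Ai}(-E)$ is a constant multiple of $\sqrt E\,H^{(1)}_{1/3}(\frac23E^{3/2})$ [12]. Thus $\theta-\frac23E^{3/2}$ is, up to a constant, a bounded continuous argument of a definable function. It follows that $Z$ is definable on $[1,\infty)$, and so is

$$\mathcal X=\Big\{y\in[1,\infty)^m:\sum_j\kappa_jZ(y_j)=0\Big\}.$$

We use the block form of the Pila–Wilkie theorem [16]. A block of dimension $d$ is a connected, definable, relatively open subset of a semialgebraic set that has local dimension $d$ everywhere. The theorem states that the rational points of $\mathcal X$ of height at most $N$ are covered by $O(N^\epsilon)$ blocks contained in $\mathcal X$. These blocks come from finitely many definable families.

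Two consequences of cell decomposition are also needed. In a definable family, the number of connected components is uniformly bounded. A member of dimension $d$ has $O(N^d)$ integer points in $[1,N]^m$, uniformly in the family.

**2. $Z$ satisfies no nonzero linear differential equation with polynomial coefficients.** The argument is of the type used in Ref. [17]. Such an equation would hold on all of $(0,\infty)$ by analyticity.

As $y\to0$, put $s=-Z(y)$ and $\ell=-\log y$. From $\tan\pi y=\mathrm{Ai}(s)/\mathrm{Bi}(s)$ we get

$$\ell=\tfrac43s^{3/2}+\log2\pi+o(1)$$

in a complex sector around the positive axis. Inversion and Cauchy's estimates give $\partial_\ell^kZ\sim c_k\ell^{2/3-k}$, with every $c_k\ne0$.

Write the equation as $\sum_kQ_k(y)\,\partial_\ell^kZ=0$, where the polynomials $Q_k$ do not all vanish at $0$. Then

$$\sum_kQ_k(0)\,\partial_\ell^kZ=O(e^{-\ell}\ell^{2/3}).$$

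The left side is asymptotic to a nonzero multiple of a power of $\ell$, which is a contradiction.

**3. Shape of a block.** Let $V\subset\mathcal X$ be a block of dimension $d$. Near each point of a dense open subset, $V$ has a parametrization in which the $y_j$ are analytic algebraic functions. Group the nonconstant $y_j$ into classes by the relation $dy_i\wedge dy_j\equiv0$. There are at least $d$ classes.

We show by Abel's elimination method [18] that no class is a singleton. Suppose that $y_1$ is alone in its class. For each other nonconstant $y_j$, choose a vector field $D_j$ with algebraic coefficients such that $D_jy_j=0$ and $D_jy_1=1$.

Consider a linear relation with algebraic coefficients among $1$ and the functions $Z^{(k)}(y_l)$, starting with $\sum_l\kappa_lZ(y_l)=0$. Divide it by the coefficient of one term in $y_j$, and apply $D_j$. This removes that term and creates no new term in $y_j$. It reintroduces no variable already eliminated. The highest derivative in $y_1$ rises by one and keeps a nonzero coefficient.

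After finitely many steps only $y_1$ remains. Restricting to a generic line gives a nontrivial linear differential equation for $Z$, possibly inhomogeneous, with algebraic coefficients. The derivatives of $Z$ then span a finite-dimensional space over $\mathbb R(y)$. This contradicts step 2.

Every class therefore has at least two members, and $d\le m/2$. If $d=m/2$, the classes are pairs $\{i,j\}$, and one member of each pair can serve as a local coordinate. Each sum $\kappa_iZ(y_i)+\kappa_jZ(y_j)$ depends only on its own coordinate. The sums add to zero, so each is locally constant.

**4. Counting.** A block with $d<m/2$ has $O(N^{(m-1)/2})$ integer points. Now let $d=m/2$.

For each pairing, take the set of points of $V$ near which all the pair sums are constant. These sets form definable families, and by step 3 their complement in $V$ has dimension less than $d$. Apart from $O(N^{d-1})$ integer points, $V$ is therefore covered by boundedly many products of $m/2$ curves of the form

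$$Z(y_i)+Z(y_j)=c\qquad\text{or}\qquad Z(y_i)-Z(y_j)=c.$$

At $y_i=\nu(E)$, these curves have slopes $-M^2(E)/M^2(c-E)$ and $M^2(E)/M^2(E-c)$. By the Laplace integral in Eq. (2), $M^2$ is strictly decreasing and strictly log-convex. Both slopes are thus strictly monotone, except on the diagonal, which is the second curve with $c=0$.

By Jarník's theorem [19], a strictly convex or concave arc has $O(N^{2/3})$ integer points in $[1,N]^2$. A product of diagonals contains only paired tuples, and any other product has $O(N^{m/2-1/3})$ integer points. Summing over the $O(N^\epsilon)$ blocks proves the lemma. ∎

## Appendix E: The Gaussian limit

Let $U=\Lambda^{1/4}\big(\Psi,\ H\Psi/\Lambda,\ \partial_\chi\Psi/\sqrt\Lambda\big)$. We prove that $U$ tends to a circular complex Gaussian vector with covariance

$$\frac1{4\pi}\int_{u_*}^1\begin{pmatrix}1&u&0\\u&u^2&0\\0&0&u-x\end{pmatrix}g_x(u)\,du.\tag{E1}$$

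Theorem 3 then follows by taking ratios of components. It suffices to treat a compact interval $I\subset(0,1)$ that does not contain $a$.

**1. Truncation.** Multiply the $n$th term of $U$ by a smooth cutoff $w(u,x)$. Take $w=1$ on $[u_*+2\delta,1-2\delta]$, with support in $(u_*+\delta,1-\delta)$.

Terms with $u<u_*-\delta$ are exponentially small. For the other removed terms, use

$$\mathrm{Ai}(y)^2\le C(1+|y|)^{-1/2},\qquad\mathrm{Ai}'(y)^2\le C(1+|y|)^{1/2}.$$

Since $x$ stays away from $a$, these show that the squared moduli of the removed coefficients sum to $O(\sqrt\delta)+o(1)$.

The level gaps are at least $c\Lambda^{-1/2}$. By the Montgomery–Vaughan inequality [20], the mean square of the removed part over $0\le t\le L$ obeys the same bound, uniformly for $L\ge1$. We may therefore prove the claim for the truncated vector, with an extra $w^2$ in Eq. (E1), and then let $\delta\to0$. By the Cramér–Wold theorem, it is enough to find the moments of each real linear functional of $U$.

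**2. The limit $L\to\infty$ first.** At fixed $x$, a functional has the form $\mathrm{Re}\sum_nd_ne^{-i\varepsilon_n\tau}$, with $d_n=O(N^{-1/2})$. It has a long-time distribution by the Kronecker–Weyl theorem. Only tuples with $\sum_j\kappa_j\varepsilon_{n_j}=0$ contribute to its $m$th moment.

For even $m$, the paired tuples give

$$(m-1)!!\,\Big(\tfrac12\sum_n|d_n|^2\Big)^{m/2}+O(1/N).$$

By the Lemma, the unpaired tuples give $O(N^{-1/3+\epsilon})$ for every $m$. The limiting moments are therefore Gaussian.

It remains to find the covariance. Put $\theta_a=\theta(\varepsilon_n-h)$ and $\theta_x=\theta(\varepsilon_n-\chi)$. Equation (3) gives

$$\Lambda^{1/2}b_n^2\sim\frac{e^{-2\beta u}\sin^2\theta_a\sin^2\theta_x}{\lambda u\sqrt{(u-a)(u-x)}},\qquad dn\sim\frac{\lambda\sqrt u}\pi\,du.$$

In the third component of $U$, the factor $\sin\theta_x$ is replaced by $-\sqrt{u-x}\cos\theta_x$.

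The oscillating terms have frequencies, in cycles per level, equal to $\sqrt{1-a/u}$, $\sqrt{1-x/u}$, and the sum and difference of these. For $x\ne a$, each is an integer for at most one $u$. Summation by parts away from those points removes the oscillating terms. What remains is Eq. (E1).

**3. The limit $N\to\infty$ first.** For $t\ge t_\delta$, every path in the support of $w$ has $r\asymp t$ and $T'\asymp t$, so Eq. (A2) applies. The initial interval $t<t_\delta$ has vanishing weight as $L\to\infty$.

Up to $o(1)$, a functional now has the form $\mathrm{Re}\sum_jd_je^{i\lambda S_j}$, with $O(t)$ terms of size $O(t^{-1/2})$. For fixed signs $s_0,s_1$, consecutive path energies differ by $(1+o(1))\,2\sqrt u/T'$. The diagonal sums over the four sign choices are therefore Riemann sums for Eq. (E1). The entries odd in $p$ cancel between $s_1=\pm1$.

In the $m$th moment, a tuple of paths has the analytic phase $\lambda\sum_j\kappa_jS_j$. Unless this phase is constant, its integral over the window tends to zero as $N\to\infty$. Paired tuples, in which equal paths carry opposite signs, give the Gaussian moments up to $O(1/t)$. We show that only $O(t^{m/2-1})$ other tuples have constant phase, so that they contribute $O(1/t)$.

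Constant phase implies $\sum_j\kappa_ju_j(x,t)=0$. This identity continues analytically to arbitrarily large $t$, because $T'$ stays positive as $u$ increases. Put $k=2r+s_0$. By Eq. (5), $u/t^2$ is a convergent power series in $a/t^2$ and $x/t^2$, beginning with

$$u=\frac{t^2}{(k-s_1)^2}+\frac{s_0a-s_1x}{k-s_1}+O(t^{-2}).\tag{E2}$$

Different monomials of the same total degree contain different powers of $x$. The identity thus holds for each monomial separately, and in particular it holds at $a=0$. There Eq. (5) gives

$$\sqrt u=\frac{kt+s_1\sqrt{t^2-(k^2-1)x}}{k^2-1}.$$

The square roots for different $k$, together with $1$, are linearly independent over the rational functions of $(x,t)$. Hence, for each $k$,

$$\sum_{j:\,k_j=k}\kappa_js_{1,j}=0.$$

Every value of $k$ therefore occurs an even number of times. There are $O(t^{m/2-1})$ tuples with fewer than $m/2$ distinct values. In the remaining tuples each value occurs exactly twice, and there are three cases.

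- Some pair has equal $\kappa$. Its signs $s_1$ are then opposite, and it contributes $\pm[(k-1)^{-2}+(k+1)^{-2}]$ to the coefficient of $t^2$ in the identity. This determines its $k$ from the other values.
- Every pair has opposite $\kappa$, hence equal $s_1$, but some pair has opposite $s_0$. By Eq. (E2), that pair contributes $\pm2/(k-s_1)$ to the coefficient of $a$. This again determines its $k$.
- Every pair has opposite $\kappa$ and equal $s_0$ and $s_1$. The tuple is then paired.

The first two cases contain $O(t^{m/2-1})$ tuples, as required. As $L\to\infty$, the moments converge to those of the Gaussian (E1), averaged over $x\in I$. The variances are bounded on $I$, so these moments determine the distribution. This completes the proof of Theorem 3.
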